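\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MR}{\textsc{Matrix Rigidity}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\nul}{null}

\title{The Subexponential Parameterized Complexity of\\ Matrix Rigidity over the Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \MR{} we are given a matrix $A$ and integers $r$ and $k$, and have to decide whether changing at most $k$ entries of $A$ can bring its rank down to at most $r$. Over finite fields, this can be done in time subexponential in $k$ for every fixed $r$. Over the reals, where the problem is the exact form of robust principal component analysis, the best known parameter dependence has been $2^{O(rk\log(rk))}$.

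We give a subexponential algorithm for the real case and show that its exponent has the right polynomial dependence on both parameters.
\begin{itemize}
\item Over $\R$ and $\C$, \MR{} is solvable in time $2^{O(\min\{k,\,r^{3/2}\sqrt k\}\log(r+k))}|A|^{O(1)}$.
\item Unless the Satisfiability Hypothesis fails, the term $\min\{k,r^{3/2}\sqrt k\}$ cannot be lowered by any fixed power of $k$. This holds in every regime $r=\Theta(k^\gamma)$, $\gamma\ge0$.
\end{itemize}
For a fixed finite field we obtain the smaller exponent $O(r\sqrt{k\log(r+k)})$, which improves on the known bound for $\mathrm{GF}(2)$ by a factor of $\sqrt r$.
\end{abstract}

\section{Introduction}

Let $\F$ be a field, and let $\|M\|_0$ be the number of non-zero entries of a matrix $M$. We consider the following problem.

\begin{center}
\begin{tabular}{|lp{0.72\textwidth}|}
\hline
\multicolumn{2}{|l|}{\MR{} over $\F$}\\
Input: & An $m\times n$ matrix $A$ and non-negative integers $r$ and $k$.\\
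Parameter: & $r+k$\\
Question: & Is there $B\in\F^{m\times n}$ with $\rank B\le r$ and $\|A-B\|_0\le k$?\\
\hline
\end{tabular}
\end{center}

For $\F\in\{\R,\C\}$ the input is rational, while the new entries may be arbitrary elements of $\F$. Rigidity was introduced by Valiant~\cite{Val} as a route to lower bounds for arithmetic circuits. Over the reals, the same question asks for a decomposition of $A$ into a low-rank part and a sparse part. Robust principal component analysis finds such decompositions under assumptions on the input~\cite{CLMW}. Without assumptions the problem is NP-hard even for $r=1$~\cite{GV}.

\paragraph{Parameterized algorithms for rigidity}
Fomin, Lokshtanov, Meesum, Saurabh and Zehavi~\cite{FLMSZ} showed that \MR{} is fixed-parameter tractable over the reals and over finite fields. They reduce the input to a submatrix with $O(rk)$ rows and columns. Over $\R$ they then apply real algebraic geometry and obtain the parameter dependence $2^{O(rk\log(rk))}$. Over a fixed finite field they obtain $2^{O(f(r)\sqrt k\log k)}$ for a fast-growing function $f$. Fomin, Golovach and Panolan~\cite{FGP} improved this to $2^{O(r^{3/2}\sqrt{k\log k})}$ for $\mathrm{GF}(2)$.

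Both subexponential algorithms use the fact that a low-rank matrix over a finite field has few distinct rows and columns. Over the reals this fails already in rank one, and the corrected values cannot be guessed from a short list. To our knowledge, no algorithm subexponential in $k$ was known for the real case. Table~\ref{tab} compares the bounds.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
Field & Previous exponent & Exponent in this paper\\
\hline
$\R$ & $rk\log(rk)$ \cite{FLMSZ} & $\min\{k,r^{3/2}\sqrt k\}\log(r+k)$\\
$\mathrm{GF}(2)$ & $r^{3/2}\sqrt{k\log k}$ \cite{FGP} & $r\sqrt{k\log(r+k)}$\\
fixed finite field & $f(r)\sqrt k\log k$ \cite{FLMSZ} & $r\sqrt{k\log(r+k)}$
\end{tabular}
\caption{An entry $E$ stands for the running time $2^{O(E)}|A|^{O(1)}$.}\label{tab}
\end{table}

The Exponential Time Hypothesis has recently been refuted; see~\cite{SH26} for an account. Our lower bound rests on the weaker hypothesis of Stearns and Hunt~\cite{SH90}, which is unaffected by the refutation.

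\medskip\noindent
\textsc{Satisfiability Hypothesis (SH).} \emph{For no $\varepsilon>0$ can \textsc{3-Sat} be solved in time $2^{O(s^{1-\varepsilon})}$, where $s$ is the number of variables plus the number of clauses.}

\paragraph{Our results}
The main result is the following.
\begin{quote}
\MR{} over $\R$ and over $\C$ is solvable in time $2^{O(\min\{k,\,r^{3/2}\sqrt k\}\log(r+k))}|A|^{O(1)}$.
\end{quote}
For fixed $r$ the parameter dependence is $2^{O(\sqrt k\log k)}$, and it stays subexponential in $k$ for $r\le k^{1/3-\varepsilon}$.

We call a row \emph{cheap} if a solution changes at most about $\sqrt{k/r}$ of its entries. Few rows are expensive, and the span of the cheap rows is described by a few of them together with their changes. This use of cheap elements is a known technique for graph completion problems, and we apply it in the form used by Drange, Fomin, Pilipczuk and Villanger~\cite{DFPV}. Here we guess only the positions of the changes and keep their values as variables. We then use Cramer's rule to express other rows in these variables, a way of saving variables that is familiar from~\cite{AGKM,RSW}.

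Two further ideas give the stated exponent. First, the zero pattern of certain minors tells us, for all cheap rows at once, where each of them should be changed. Second, we treat rows and columns independently, and no consistency between the two treatments has to be enforced. Only the intersection of the expensive rows with the expensive columns remains, and it is small enough to be factored explicitly.

The factor $r^{3/2}$ is not an artifact of this analysis.
\begin{quote}
Let $\gamma\ge0$ and $\varepsilon>0$. Unless SH fails, real instances with $r=\Theta(k^\gamma)$ cannot be solved in time $2^{O(\min\{k,\,r^{3/2}\sqrt k\}/k^{\varepsilon})}|A|^{O(1)}$.
\end{quote}
The proof packs a \textsc{Subset Sum} instance with $\nu$ items into a matrix for which $r^{3/2}\sqrt k=O(\nu)$.

\paragraph{Organization of the paper}
Section~\ref{sec:real} contains the algorithm for $\R$ and $\C$, and Section~\ref{sec:finite} the one for finite fields. The lower bound is proved in Section~\ref{sec:lower}. Section~\ref{sec:concl} lists open questions.

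\paragraph{Notation and preliminaries}
We write $[n]=\{1,\dots,n\}$, and $|A|$ is the bit length of the input. The $i$th rows of $A$ and $B$ are $a_i$ and $b_i$. By $M[I,J]$ we denote the submatrix with rows $I$ and columns $J$, and a dot in place of $I$ or $J$ selects everything. For a subspace $W$ we put $\dist(a,W)=\min_{w\in W}\|a-w\|_0$, and we call a vector attaining the minimum \emph{nearest} to $a$.

A \emph{solution} is a matrix $B$ as in the problem statement. It is \emph{optimal} if $\|A-B\|_0$ is as small as possible. We assume $1\le r\le\min\{m,n\}$ and $1\le k\le mn$, since all other cases take polynomial time.

\begin{proposition}[\cite{Ren}; {\cite[Theorem 13.22]{BPR}}]\label{prop:signs}
Given $s\ge2$ polynomials of degree at most $D\ge2$ in $v\ge1$ variables, with integer coefficients of bit length at most $L$, one can list all sign vectors that they attain on $\R^v$ in time $(sD)^{O(v)}L^{O(1)}$.
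\end{proposition}

The \emph{zero pattern} of a family of polynomials at a point is the set of members that vanish there. Proposition~\ref{prop:signs} lists all zero patterns over $\R$. It also lists them over $\C$, within the same bound: replace each polynomial $p$ by $|p|^2$, viewed as a real polynomial in the real and imaginary parts of the variables. Rational coefficients are handled by clearing denominators.

\section{Rigidity over the real and complex numbers}\label{sec:real}

\begin{theorem}\label{thm:main}
For $\F\in\{\R,\C\}$, \MR{} over $\F$ is solvable in time
\[
2^{O(\min\{k,\,r^{3/2}\sqrt k\}\log(r+k))}\,|A|^{O(1)}.
\]
\end{theorem}

The algorithm has three steps.
\begin{enumerate}[Step A:]
\item Reduce $A$ to a submatrix with $O(rk)$ rows and columns.
\item List a family of \emph{row schemes}, one of which describes almost all rows of an optimal solution by rational functions in few variables. Do the same for columns.
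\item Combine each row scheme with each column scheme into a symbolic matrix, and test whether some substitution turns it into a solution.
\end{enumerate}

\subsection{Structure of optimal solutions}

The two lemmas below hold over every field. Fix an integer $\tau\ge1$ and put $h=\lfloor k/\tau\rfloor$.

\begin{definition}[Cheap row]
Row $i$ of a solution $B$ is \emph{cheap} if $\|a_i-b_i\|_0\le\tau$, and \emph{expensive} otherwise.
\end{definition}

A solution has at most $h$ expensive rows.

\begin{lemma}\label{lem:exchange}
Let $B$ be an optimal solution, and let $W$ be the span of its cheap rows.
\begin{enumerate}[(i)]
\item Row $i$ is cheap if and only if $\dist(a_i,W)\le\tau$.
\item If every cheap row $b_i$ is replaced by a vector of $W$ nearest to $a_i$, the result is an optimal solution.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $W$ lies in the row space of $B$, so replacing rows of $B$ by vectors of $W$ keeps the rank at most $r$. By optimality, $\|a_i-b_i\|_0\le\dist(a_i,W)$ for every $i$. If row $i$ is cheap, then $b_i\in W$ and equality holds. Both statements follow.
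\end{proof}

Let $X$ be a $d\times n$ matrix whose rows form a basis of a space $W$, and let $a\in\F^n$. A set $J$ of $d$ columns is \emph{regular} if $\det X[\cdot,J]\ne0$. For regular $J$, the vector
\begin{equation}\label{eq:interp}
w(X,J,a)=a[J]\,X[\cdot,J]^{-1}X
\end{equation}
is the unique vector of $W$ that agrees with $a$ on $J$. If $d=0$, then $J=\emptyset$ is regular, the determinant is $1$, and this vector is zero.

\begin{lemma}\label{lem:interp}
In this setting the following hold.
\begin{enumerate}[(i)]
\item For some regular $J$, the vector $w(X,J,a)$ is nearest to $a$ in $W$.
\item For regular $J$ and $j\notin J$, the vectors $w(X,J,a)$ and $a$ agree in position $j$ if and only if the minor of $\binom{X}{a}$ on the columns $J\cup\{j\}$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $w\in W$ be nearest to $a$, and let $K$ be the set of positions where they agree. Suppose that $\rank X[\cdot,K]<d$. Then some non-zero $u\in W$ vanishes on $K$. Adding a suitable multiple of $u$ to $w$ keeps all agreements and creates a new one, a contradiction. Hence $K$ contains a regular set $J$, and $w=w(X,J,a)$.

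(ii) Put $w=w(X,J,a)$. Subtracting $w$ from the last row does not change the minor, because $w\in W$. Expansion along the last row then gives $\pm(a[j]-w[j])\det X[\cdot,J]$.
\end{proof}

\subsection{The algorithm}

\paragraph{Step A. Dimension reduction}
Put $N=(2k+1)(r+1)$, so that $\log N=O(\log(r+k))$. The following reduction is due to Fomin et al.~\cite{FLMSZ}. We include a short proof.

\begin{lemma}\label{lem:kernel}
Over $\R$, $\C$ or a finite field, one can in polynomial time either decide the instance or find an equivalent instance $(A',r,k)$ in which $A'$ is a submatrix of $A$ with at most $N$ rows and at most $N$ columns.
\end{lemma}
\begin{proof}
Choose disjoint sets of columns $J_1,\dots,J_{2k+1}$ one after another. If the columns not yet chosen have rank more than $r$, take $r+1$ independent ones. Otherwise take a basis among them, which may be empty.

A solution must change an entry in every set of the first kind. So we reject if there are more than $k$ such sets. Otherwise at least $k+1$ sets are of the second kind, and each of them spans all columns that were never chosen.

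Let $A'$ consist of the chosen columns; if there are none, then $A=0$ and we accept. A solution for $A$ restricts to one for $A'$. Conversely, a solution for $A'$ leaves some set of the second kind untouched, so appending the remaining columns of $A$ does not raise its rank. Finally, apply the same procedure to the rows of $A'$.
\end{proof}

From now on $m,n\le N$ and $\F\in\{\R,\C\}$. For Step~B we assume $r^3<k$; the other case is settled directly in Step~C. We set
\[
\tau=\bigl\lceil\sqrt{k/r}\,\bigr\rceil ,\qquad\text{so that}\qquad r^2\tau=O(r^{3/2}\sqrt k)\quad\text{and}\quad rh\le r^{3/2}\sqrt k .
\]

\paragraph{Step B. Enumeration}

\begin{definition}[Row scheme]
A \emph{row scheme} $(H,f)$ consists of a set $H\subseteq[m]$ with $|H|\le h$ and, for every $i\notin H$, a vector $f_i(\xi)$ of $n$ rational functions in $r\tau$ variables $\xi$. Each function is given by a numerator and a denominator of degree at most $r$ with rational coefficients.

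The scheme \emph{fits} an optimal solution $B$ if there is a point $\xi^*$ at which no denominator vanishes and such that replacing $b_i$ by $f_i(\xi^*)$ for all $i\notin H$ gives an optimal solution.
\end{definition}

\begin{lemma}[Enumeration Lemma]\label{lem:enum}
In time $N^{O(r^2\tau)}|A|^{O(1)}$ one can compute a list of row schemes such that every optimal solution is fitted by one of them.
\end{lemma}
\begin{proof}
We go through all sets $I$ of $d\le r$ rows, and all sets $S$ of positions in these rows with at most $\tau$ positions per row. There are $N^{O(r\tau)}$ choices. Let $X(\xi)$ be obtained from $A[I,\cdot]$ by writing a separate variable into each position of $S$.

Consider all $d\times d$ minors of $X(\xi)$ and, for every $i\in[m]$, all $(d+1)\times(d+1)$ minors of $\binom{X(\xi)}{a_i}$. These are $N^{O(r)}$ polynomials of degree at most $r$ in at most $r\tau$ variables. By Proposition~\ref{prop:signs} we can list their zero patterns in time $N^{O(r^2\tau)}|A|^{O(1)}$.

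Take a pattern in which some $d\times d$ minor of $X(\xi)$ is non-zero. The pattern determines the regular sets $J$. By Lemma~\ref{lem:interp}(ii), it also determines the number of positions in which $w(X(\xi),J,a_i)$ differs from $a_i$, for every regular $J$ and every $i$. Let $J_i$ minimize this number, and let $\delta_i$ be the minimum. Put
\[
H=\{i:\delta_i>\tau\}\qquad\text{and}\qquad f_i(\xi)=w(X(\xi),J_i,a_i)\quad\text{for }i\notin H .
\]
By~\eqref{eq:interp} and Cramer's rule, the entries of $f_i$ have the denominator $\det X(\xi)[\cdot,J_i]$ and numerators of degree at most $d$. We add $(H,f)$ to the list if $|H|\le h$.

Now let $B$ be an optimal solution, and let $W$ be the span of its cheap rows. Let $I$ index cheap rows that form a basis of $W$. Let $S$ be the set of changed positions in these rows, and let $\xi^*$ be the entries of $B$ at $S$. Then the rows of $X(\xi^*)$ form a basis of $W$.

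Consider the scheme built from the zero pattern at $\xi^*$. Its denominators do not vanish at $\xi^*$. By Lemma~\ref{lem:interp}(i), we have $\delta_i=\dist(a_i,W)$ for all $i$, and $f_i(\xi^*)$ is nearest to $a_i$ in $W$ for $i\notin H$. By Lemma~\ref{lem:exchange}(i), $H$ is the set of expensive rows of $B$, so the scheme is on the list. By Lemma~\ref{lem:exchange}(ii), it fits $B$.
\end{proof}

Applying the lemma to $A^{\mathsf T}$ gives a list of \emph{column schemes} $(H',g)$. Their variables are called $\eta$ and are distinct from $\xi$.

\paragraph{Step C. Testing templates}
A \emph{template} is an $m\times n$ matrix $T(x)=U(x)/\Delta(x)$, where $\Delta$ and the entries of $U$ are polynomials with rational coefficients. All our templates have degree $N^{O(1)}$ and coefficients of bit length $|A|^{O(1)}$, where $|A|$ refers to the original input. The template \emph{realizes} a matrix $B$ if $\Delta(x^*)\ne0$ and $T(x^*)=B$ for some point $x^*$ over $\F$.

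\begin{lemma}\label{lem:test}
Whether a template in $v\ge1$ variables realizes some solution can be decided in time $N^{O(v)}|A|^{O(1)}$.
\end{lemma}
\begin{proof}
If $\F=\C$, split each variable into its real and imaginary part. Consider the real polynomials
\[
|\Delta|^2,\qquad |U_{ij}-A_{ij}\Delta|^2\quad(i\in[m],\ j\in[n]),\qquad
\Phi=\sum_{|I|=|J|=r+1}\bigl|\det U[I,J]\bigr|^2 .
\]
A point yields a solution if and only if $\Delta\ne0$, $\Phi=0$, and at most $k$ polynomials of the middle group are non-zero there. We have at most $N^2+2$ polynomials of degree $N^{O(1)}$ in at most $2v$ variables. So Proposition~\ref{prop:signs} decides this within the claimed time.

It remains to compute $\Phi$ without listing all minors. By the Cauchy--Binet formula, $\Phi$ is the $(r+1)$st elementary symmetric function of the eigenvalues of $UU^*$, where $U^*$ is the conjugate transpose. Newton's identities express it through the traces of the first $r+1$ powers of $UU^*$. This takes $N^{O(1)}$ operations on polynomials with $N^{O(v)}$ monomials and coefficients of polynomial bit length.
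\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:kernel}. Suppose first that $r^3\ge k$. For every set of at most $k$ positions, write variables into these positions of $A$ and test the resulting template. This takes time $N^{O(k)}|A|^{O(1)}$.

Suppose now that $r^3<k$. Take every pair of a row scheme $(H,f)$ and a column scheme $(H',g)$ from the two lists. Let $Y$ and $Z$ be matrices of new variables, of formats $H\times[r]$ and $[r]\times H'$. Define
\[
T_{ij}=\begin{cases}
g_j(\eta)[i] & \text{if } j\notin H',\\
f_i(\xi)[j] & \text{if } j\in H' \text{ and } i\notin H,\\
(YZ)_{ij} & \text{if } j\in H' \text{ and } i\in H.
\end{cases}
\]
As common denominator we use the product of the denominators of all vectors $f_i$ and $g_j$. We accept if and only if one of these templates realizes a solution. Clearly no no-instance is accepted.

For the converse, let $B$ be an optimal solution. Some row scheme $(H,f)$ fits $B$ at a point $\xi^*$; let $B'$ be the optimal solution that it produces. Some column scheme $(H',g)$ fits $B'$ at a point $\eta^*$; let $B''$ be the optimal solution that it produces.

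For $j\notin H'$, column $j$ of $B''$ is $g_j(\eta^*)$. For $j\in H'$, column $j$ of $B''$ equals column $j$ of $B'$, so its entry in a row $i\notin H$ is $f_i(\xi^*)[j]$. Finally, $B''[H,H']$ has rank at most $r$, and hence equals $Y^*Z^*$ for some values $Y^*$ and $Z^*$ of $Y$ and $Z$. Thus the template of this pair realizes $B''$.

There are $N^{O(r^2\tau)}|A|^{O(1)}$ templates, each in at most $2r\tau+2rh$ variables. By Lemmas~\ref{lem:enum} and~\ref{lem:test}, the total time is
\[
N^{O(r^2\tau+rh)}|A|^{O(1)}=N^{O(r^{3/2}\sqrt k)}|A|^{O(1)}.\qedhere
\]
\end{proof}

\section{Rigidity over finite fields}\label{sec:finite}

Over a finite field the values $\xi^*$ can be guessed. This avoids the enumeration of zero patterns and allows a larger threshold.

\begin{theorem}\label{thm:finite}
Over every fixed finite field, \MR{} is solvable in time $2^{O(r\sqrt{k\log(r+k)})}(mn)^{O(1)}$.
\end{theorem}
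\begin{proof}
Let $q$ be the size of the field, and apply Lemma~\ref{lem:kernel}. If $r\ge k$, trying all changes takes time $N^{O(k)}$, and $k\log N=O(r\sqrt{k\log N})$. So let $r<k$ and put $\tau=\lceil\sqrt{k/\log N}\,\rceil$.

Let $B$ be an optimal solution. Guess at most $r$ cheap rows that form a basis of the span $W$ of all cheap rows, together with their changes. There are $(qN)^{O(r\tau)}$ possibilities. By inspecting the at most $q^r$ vectors of $W$, find a nearest one for each $a_i$. By Lemma~\ref{lem:exchange}, this identifies the set $H$ of expensive rows, and it gives all rows outside $H$ of some optimal solution $B'$. We discard the guess if $|H|>h$.

Next, guess at most $r$ columns that span the column space of $B'$, together with their entries in the rows $H$. There are $N^{O(r)}q^{rh}$ possibilities. Replace each column of $A$ by a nearest vector in the span of the guessed columns, and accept if this changes at most $k$ entries.

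The resulting matrix always has rank at most $r$. For the correct guesses it is at least as close to $A$ as $B'$ is. The exponent of the running time is $O(r\tau\log N+rk/\tau)=O(r\sqrt{k\log N})$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In \textsc{Subset Sum} we are given positive integers, called items, and a positive target $t$. The question is whether some of the items sum to $t$. In this section $\F$ is any field of characteristic zero.

\begin{theorem}\label{thm:reduction}
There is a polynomial-time algorithm that, given a \textsc{Subset Sum} instance with $\nu$ items and a positive integer $\rho$ with $\rho^3\le\nu$, outputs an equivalent instance of \MR{} over $\F$ with integer entries, $r=2\rho+1$ and $k=\Theta(\nu^2/\rho^3)$.
\end{theorem}

\subsection{From rank to linear equations}

By repeating rows and columns $k+1$ times, we can fix half of each factor of the solution.

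\begin{lemma}\label{lem:anchor}
Let $M$, $P$ and $Q$ be matrices of formats $m_0\times n_0$, $m_0\times r_1$ and $r_2\times n_0$, with $\rank P=r_1$ and $\rank Q=r_2$. Let
\[
A=\begin{pmatrix}
M&P&\cdots&P\\
Q&0&\cdots&0\\
\vdots&\vdots&&\vdots\\
Q&0&\cdots&0
\end{pmatrix}
\]
contain $k+1$ copies of each of $P$ and $Q$. Then $(A,r_1+r_2,k)$ is a yes-instance if and only if $\|M-PY-XQ\|_0\le k$ for some matrices $X$ and $Y$.
\end{lemma}
\begin{proof}
If $M$ is replaced by $PY+XQ$, then all columns lie in the span of the $r_1+r_2$ columns of the stacked matrices $(P;0;\dots;0)$ and $(X;I;\dots;I)$.

Conversely, a solution leaves untouched one entire block column containing $P$ and one entire block row containing $Q$. So it has a submatrix $\left(\begin{smallmatrix}B_0&P\\Q&0\end{smallmatrix}\right)$ of rank at most $r_1+r_2$, where $\|M-B_0\|_0\le k$. Choose invertible $V_1$ and $V_2$ with $V_1P=\binom I0$ and $QV_2=(I\ \ 0)$. The rank of the submatrix is $r_1+r_2$ plus the rank of the lower right $(m_0-r_1)\times(n_0-r_2)$ block of $V_1B_0V_2$. This block is therefore zero, so $V_1B_0V_2=\binom I0Y'+X'(I\ \ 0)$ for some $X'$ and $Y'$. Hence $B_0=P\,(Y'V_2^{-1})+(V_1^{-1}X')\,Q$.
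\end{proof}

Regard the entries of $X$ and $Y$ as variables. Each position of $M$ then carries a \emph{linear form}, the corresponding entry of $PY+XQ$. An assignment \emph{matches} the position if this form takes the value of the entry of $M$. A \emph{dependency} of a set $E$ of positions is a vector of coefficients under which their forms sum to zero. We write $\nul(E)$ for the dimension of the space of dependencies. Thus $|E|$ is the rank of the forms of $E$ plus $\nul(E)$.

\subsection{The reduction}

\paragraph{Construction}
Let $\ell$ be the smallest even integer with $\rho^2\ell\ge\nu$. Then $\ell\ge\rho$ and $\ell=\Theta(\nu/\rho^2)$. Add copies of $t+1$ until there are exactly $\rho^2\ell$ items, which does not affect the answer. Index the items as $\alpha_{c,j,d}$ with $c,d\in[\rho]$ and $j\in[\ell]$. Put $\sigma_j=(-1)^{j+1}$, and note that $\sum_j\sigma_j=0$.

We take $r_1=\rho$ and $r_2=\rho+1$, and write $e_1,e_2,\dots$ for unit vectors. The rows of $M$ are as follows.
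\begin{itemize}
\item For each \emph{class} $c\in[\rho]$ there are $\ell$ \emph{item rows} $(c,j)$, $j\in[\ell]$, and $\ell+2$ \emph{pin rows}. Their row of $P$ is $e_c$.
\item There is one \emph{closing row} $*$, whose row of $P$ is the all-ones vector.
\end{itemize}
The columns of $M$ are as follows.
\begin{itemize}
\item For each $d\in[\rho]$ there are two \emph{selector columns}. Their column of $Q$ is $e_d$.
\item There are \emph{chain columns} $0,1,\dots,\ell$. The column of $Q$ is $e_{\rho+1}$ for an even chain column, and the all-ones vector for an odd one.
\end{itemize}
Thus $m_0=2\rho(\ell+1)+1$ and $n_0=2\rho+\ell+1$. Both $P$ and $Q$ have full rank, and all forms have coefficients in $\{0,1\}$.

Write row $i$ of $X$ as $(x_{i,1},\dots,x_{i,\rho},z_i)$, and put $s_i=\sum_dx_{i,d}$. In row $c$ of $Y$, let $u_{c,d}$ and $u'_{c,d}$ be the entries in the two selector columns of $d$, and let $y_{c,j}$ be the entry in chain column $j$. We specify entries of $M$ by writing ``form $=$ entry''.

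\smallskip\noindent\emph{Selector positions.} For each row $i$ of class $c$ and each $d\in[\rho]$, the two selector columns of $d$ give
\[
x_{i,d}+u_{c,d}=0,\qquad
x_{i,d}+u'_{c,d}=\begin{cases}\sigma_j\alpha_{c,j,d}&\text{if $i$ is the item row $(c,j)$,}\\0&\text{if $i$ is a pin row.}\end{cases}
\]

\noindent\emph{Chain positions.} The item row $i=(c,j)$ has entry $0$ in the chain columns $j-1$ and $j$. This gives
\begin{align*}
z_i+y_{c,j-1}&=0, & z_i+s_i+y_{c,j}&=0 &&\text{if $j$ is odd,}\\
z_i+s_i+y_{c,j-1}&=0, & z_i+y_{c,j}&=0 &&\text{if $j$ is even.}
\end{align*}
The closing row has entries in the chain columns $0$ and $\ell$ given by
\[
z_*+\sum_cy_{c,0}=t,\qquad z_*+\sum_cy_{c,\ell}=0 .
\]

\noindent\emph{Filler positions.} Let $\mu=m_0n_0$, let $K$ be the maximum of $t$ and all items, and let $G=\mu\cdot\mu!\cdot K+1$. The remaining positions receive the entries $G,G^2,G^3,\dots$ in any order. These numbers have polynomially many bits.

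\smallskip
Let $R$ be the rank of the set of all $\mu$ forms. We set
\[
\beta=\rho^2(\ell+1)+1\qquad\text{and}\qquad k=\mu-R-\beta,
\]
and output the matrix $A$ of Lemma~\ref{lem:anchor} with $r=2\rho+1$. The number of variables is $m_0(\rho+1)+\rho n_0$, and it bounds $R$. Hence
\[
k\ \ge\ m_0(\rho+\ell)-\rho n_0-\beta\ \ge\ \rho(2\ell^2+\ell-1)+\rho^2(\ell-1)-1\ \ge\ 2\rho\ell^2 .
\]
On the other hand $k\le\mu=O(\rho\ell^2)$, since $\rho\le\ell$. So $k=\Theta(\nu^2/\rho^3)$, as required.

\paragraph{Correctness}
For an assignment $\omega$, let $E(\omega)$ be the set of selector and chain positions that it matches.

\begin{claim}\label{cl:filler}
The largest number of positions matched by an assignment is $R+\max_\omega\nul(E(\omega))$.
\end{claim}
\begin{proof}
We first show that no dependency among the positions matched by $\omega$ involves a filler position. Otherwise some inclusion-minimal dependent set of matched positions contains a filler. By Cramer's rule, this set has a dependency whose coefficients are non-zero integers of absolute value at most $\mu!$. Since the positions are matched, the same combination of their entries is zero.

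Let $G^p$ be the largest filler entry in the set. Its term has absolute value at least $G^p$. Every other entry in the set has absolute value at most $KG^{p-1}$. So the other terms sum to at most $\mu\cdot\mu!\cdot KG^{p-1}<G^p$ in absolute value, a contradiction. It follows that $\omega$ matches at most $R+\nul(E(\omega))$ positions.

Conversely, start from $E(\omega)$ and add positions one at a time, each with a form independent of the previous ones, until the rank is $R$. The equations remain solvable, and there are $R+\nul(E(\omega))$ of them.
\end{proof}

The selector positions with given $c$ and $d$ form the \emph{block} $(c,d)$. Different blocks have no variable in common.

\begin{claim}\label{cl:block}
Let $E$ be the set of positions of the block $(c,d)$ that $\omega$ matches. If $u_{c,d}\ne u'_{c,d}$ under $\omega$, then $\nul(E)\le\ell-1$. Otherwise $\nul(E)\le\ell+1$, with equality if all positions of the block in pin rows are matched.
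\end{claim}
\begin{proof}
Let $b$ be the number of rows in which both positions of the block are matched. The variable $x_{i,d}$ occurs only in the two positions of row $i$. So a dependency has coefficients $(\lambda_i,-\lambda_i)$ on these $b$ rows and zero elsewhere, and the only further condition is $\sum_i\lambda_i=0$. Hence $\nul(E)=\max\{b-1,0\}$.

If $u_{c,d}\ne u'_{c,d}$, no pin row is matched twice, so $b\le\ell$. If $u_{c,d}=u'_{c,d}$, no item row is matched twice, because the items are non-zero. Then $b\le\ell+2$, with equality if all pin rows are matched twice.
\end{proof}

Consider the following combination of the chain positions, which we call the \emph{chain sum}. In the item row $(c,j)$, column $j$ has coefficient $1$ and column $j-1$ has coefficient $-1$. In the closing row, column $0$ has coefficient $1$ and column $\ell$ has coefficient $-1$. The row $(c,j)$ contributes the form $\sigma_js_{(c,j)}+y_{c,j}-y_{c,j-1}$. The variables $y$ cancel in the total, so the chain sum of the forms is
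\begin{equation}\label{eq:lambda}
\Lambda=\sum_{c,j,d}\sigma_jx_{(c,j),d}=\sum_{c,j,d}\sigma_j\bigl(x_{(c,j),d}+u_{c,d}\bigr).
\end{equation}
The second equality uses $\sum_j\sigma_j=0$. The chain sum of the entries is $t$.

\begin{claim}\label{cl:chain}
In every dependency among selector and chain positions, the coefficients of the chain positions are a scalar multiple of those of the chain sum.
\end{claim}
\begin{proof}
The variables $z_i$ and $y_{c,j}$ occur in no selector form, so they must cancel among the chain forms. Cancelling $z_i$ makes the two coefficients in each row opposite. Cancelling $y_{c,j}$ for $0<j<\ell$ shows that the coefficient of the position in row $(c,j)$ and column $j$ does not depend on $j$. Cancelling $y_{c,0}$ shows that it equals the coefficient of the closing row in column $0$.
\end{proof}

\begin{lemma}\label{lem:equiv}
The \textsc{Subset Sum} instance has a solution if and only if $\nul(E(\omega))\ge\beta$ for some assignment $\omega$.
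\end{lemma}
\begin{proof}
Suppose that some items sum to $t$. Set all variables $u$ and $u'$, and all variables of the pin rows, to zero. Put $x_{(c,j),d}=\sigma_j\alpha_{c,j,d}$ if this item is chosen, and $x_{(c,j),d}=0$ otherwise. Then $\Lambda=t$. Put $y_{c,0}=0$, $y_{c,j}=y_{c,j-1}-\sigma_js_{(c,j)}$ and $z_*=t$. Choose $z_i$ in each item row $i$ so that its first chain position is matched. Then its second chain position is matched too. The closing row is matched because $\sum_cy_{c,\ell}=-\Lambda=-t$.

By Claim~\ref{cl:block}, the blocks contribute $\rho^2(\ell+1)$ independent dependencies. The matched forms in the pin rows span every $u_{c,d}-u'_{c,d}$. Each item has one matched selector position, so the matched selector forms span every $x_{(c,j),d}+u_{c,d}$. By~\eqref{eq:lambda} they span $\Lambda$. This gives one more dependency, which is independent of the others because it involves chain positions. Hence $\nul(E(\omega))\ge\beta$.

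Conversely, suppose that $\nul(E(\omega))\ge\beta$. By Claim~\ref{cl:chain}, the chain positions add at most one dimension to the dependencies inside the blocks. By Claim~\ref{cl:block}, each of the $\rho^2$ blocks contributes at most $\ell+1$ dimensions. All these bounds must therefore be attained. In particular $u_{c,d}=u'_{c,d}$ for all $c$ and $d$, and some dependency of $E(\omega)$ has a non-zero chain part.

By Claim~\ref{cl:chain}, this dependency uses all chain positions. So they are all matched, and $\Lambda=t$ under $\omega$. Moreover, the dependency writes $\Lambda$ as a combination of matched selector forms. Every variable $x_{(c,j),d}$ occurs in $\Lambda$, so one of its two selector positions is matched. Therefore
\[
\sigma_j\bigl(x_{(c,j),d}+u_{c,d}\bigr)\in\{0,\alpha_{c,j,d}\}\qquad\text{for all }c,j,d.
\]
By~\eqref{eq:lambda} these numbers sum to $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
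By Lemma~\ref{lem:anchor}, the output is a yes-instance if and only if some assignment matches at least $\mu-k=R+\beta$ positions. By Claim~\ref{cl:filler} and Lemma~\ref{lem:equiv}, this holds if and only if the \textsc{Subset Sum} instance has a solution.
\end{proof}

\begin{corollary}\label{cor:sh}
Let $\gamma\ge0$ be rational, let $\theta=\min\{1,(1+3\gamma)/2\}$, and let $0<\varepsilon<\theta$. Unless SH fails, no algorithm solves \MR{} over $\R$ or $\C$ in time $2^{O(k^{\theta-\varepsilon})}|A|^{O(1)}$ on instances with $r=\Theta(k^\gamma)$. For $\gamma=0$ this holds already with $r=3$.
\end{corollary}
\begin{proof}
The textbook reduction~\cite[Section 34.5]{CLRS} turns a \textsc{3-Sat} formula of size $s$ into a \textsc{Subset Sum} instance with $\nu=\Theta(s)$ items.

If $\gamma\le1/3$, apply Theorem~\ref{thm:reduction} with $\rho=\lfloor\nu^{2\gamma/(1+3\gamma)}\rfloor$. Then $k=\Theta(\nu^{2/(1+3\gamma)})$ and $r=\Theta(k^\gamma)$.

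If $\gamma>1/3$, use $\rho=\lfloor\nu^{1/3}\rfloor$, which gives $k=\Theta(\nu)$. Then raise the target rank by $p=\lceil k^\gamma\rceil$, and take the direct sum of $A$ with a $(k+1)\times(k+1)$ array of identity matrices of order $p$. The array has rank $p$, and any $k$ changes leave one of its block rows and one of its block columns untouched in the whole matrix. So the answer is preserved.

In both cases $k^\theta=\Theta(s)$. The assumed algorithm would thus solve \textsc{3-Sat} in time $2^{O(s^{1-\varepsilon/\theta})}$.
\end{proof}

For $r=\Theta(k^\gamma)$ we have $k^\theta=\Theta(\min\{k,r^{3/2}\sqrt k\})$, so Corollary~\ref{cor:sh} matches Theorem~\ref{thm:main} up to a factor $k^{o(1)}$ in the exponent. For $0<\gamma<1/2$ we have $\gamma+1/2<\theta$. In this range, Theorem~\ref{thm:finite} shows that under SH the problem is strictly easier over each fixed finite field than over the reals.

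\section{Conclusion and future work}\label{sec:concl}

We have shown that real and complex \MR{} can be solved in time subexponential in the number of changes. Under SH, the best exponent is $\min\{k,r^{3/2}\sqrt k\}$ up to factors $k^{o(1)}$ whenever $r$ is a fixed power of $k$.

We do not know whether the logarithmic factor in Theorem~\ref{thm:main} is necessary. In particular, can the real problem be solved in time $2^{O(\sqrt k)}|A|^{O(1)}$ for fixed $r$?

Our reduction uses entries with polynomially many bits. It says nothing about real matrices with entries in $\{0,1\}$, and it does not apply to fixed finite fields. It would be interesting to know whether the exponent $r\sqrt k$ can be reached, up to logarithmic factors, in the first case, and whether it is optimal in the second.

\end{document}
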